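\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=28mm, right=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Joint intersectivity for affine systems]{The joint intersectivity conjecture for affine actions on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiple recurrence, intersective polynomials, affine actions, Bohr sets}
\subjclass[2020]{Primary: 37A30; Secondary: 22D40, 05D10}

\begin{abstract}
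Let a finitely generated virtually nilpotent group $\Gamma$ act by affine maps on a compact group $X$, and let $A\subset X$ have positive Haar measure. It is shown that there is a polynomial Bohr neighborhood $U$ of the identity of $\Gamma$ such that $\mu(A\cap T_{g_1}^{-1}A\cap\cdots\cap T_{g_r}^{-1}A)>c$ for \emph{all} $g_1,\ldots,g_r\in U$, where $c>0$ depends only on $\mu(A)$ and $r$.

As a consequence, the conjecture of Bergelson, Leibman and Lesigne on jointly intersective polynomials holds for all such systems. This includes vector-valued polynomials of several variables and polynomial sequences in nilpotent groups. Among finitely generated solvable groups, the virtually nilpotent ones are exactly those for which this is true. The conjecture for arbitrary measure-preserving systems is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
We begin with the background of the problem, and then list our results.

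\subsection{The motivation}\
By the theorem of Bergelson and Leibman \cite{BL96}, commuting measure-preserving transformations are multiply recurrent along integral polynomials vanishing at $0$. Leibman \cite{Lei} extended this to nilpotent groups of transformations. If the polynomials do not vanish at $0$, then finite systems may prevent recurrence. Integral polynomials $p_1,\ldots,p_r$ are called {\em jointly intersective} if they have a common root modulo every positive integer. For one transformation this is the only condition needed, as Bergelson, Leibman and Lesigne showed in \cite[Theorem 1.1]{BLL}.

\medskip
\noindent{\bf Theorem BLL:}
{\it Let $p_1,\ldots,p_r$ be jointly intersective, let $(X,\mu,T)$ be an invertible measure-preserving system and let $\mu(A)>0$. Then
$\mu(A\cap T^{-p_1(n)}A\cap\cdots\cap T^{-p_r(n)}A)$
has positive average over $n$.}

\medskip
They conjectured that the same holds for commuting transformations \cite[Conjecture 6.3]{BLL}; see also \cite[Problem 38]{Kuca}. For iterates $T_1^{p_1(n)},\ldots,T_r^{p_r(n)}$, Frantzikinakis and Kuca \cite{FKu} proved the case $r=2$, and Frantzikinakis and Sclosa \cite[Theorem A]{FS} recently obtained the following.

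\medskip
\noindent{\bf Theorem FS:}
{\it Let $p_1,\ldots,p_r\in\mathbb{Q}[n]$ be non-constant, integral and jointly intersective, with $1,p_i,p_j$ linearly independent whenever $i\ne j$. Then for commuting $T_1,\ldots,T_r$ and $\mu(A)>0$,
$\mu(A\cap T_1^{-p_1(n)}A\cap\cdots\cap T_r^{-p_r(n)}A)$
has positive average over $n$.}

\medskip
The general problem allows each iterate to be a product of powers of several transformations. It makes sense for nilpotent groups as well. By a {\em polynomial sequence} in a group $\Gamma$ we mean a map
$$g:\Z^m\to\Gamma,\qquad g(n)=a_1^{p_1(n)}\cdots a_s^{p_s(n)},$$
where $a_j\in\Gamma$ and the $p_j$ are integer-valued polynomials. We call $g_1,\ldots,g_r$ {\em jointly intersective} if for each subgroup $N\le\Gamma$ of finite index there is $n$ with $g_1(n),\ldots,g_r(n)\in N$. The question is whether such a family is always good for multiple recurrence when $\Gamma$ is finitely generated and nilpotent.

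We do not answer this question for arbitrary systems. We answer it completely for {\em affine systems}, that is, for actions by maps $x\mapsto a\varphi(x)$ of a compact metrizable group $X$ with its Haar measure $\mu$, where $a\in X$ and $\varphi$ is a continuous automorphism. This class contains rotations, Weyl systems, toral automorphisms and all group shifts. No ergodicity or finite dimensionality is assumed.

Mixing does not by itself control the intersections in this class. In Ledrappier's mixing system \cite{Led}
$$X=\{x\in(\Z/2\Z)^{\Z^2}: x_{(a,b)}+x_{(a+1,b)}+x_{(a,b+1)}=0\ \text{for all}\ a,b\},$$
the set $A=\{x: x_{(0,0)}=1\}$ satisfies $A\cap T_{(2^k,0)}^{-1}A\cap T_{(0,2^k)}^{-1}A=\emptyset$ for every $k$.

\subsection{Main results}
Our first theorem says that all such bad tuples stay away from the identity in a suitable sense. A {\em polynomial Bohr$_0$ set} of $\Gamma$ is a set containing
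\begin{equation}\label{bohr}
\{\gamma\in N:\ \|P_j(\gamma)\|<\ep,\ 1\le j\le s\},
\end{equation}
where $N\le\Gamma$ has finite index, $\ep>0$, and $P_j:N\to\T$ are polynomials vanishing at the identity (see Subsection \ref{sub-bohr}).

\medskip
\noindent{\bf Theorem A:}
{\it For $\delta>0$ and $r\in\N$ there is $c(\delta,r)>0$ with the following property. Let $T$ be an affine action of a finitely generated virtually nilpotent group $\Gamma$ on a compact group $X$, and let $\mu(A)\ge\delta$. Then there is a polynomial Bohr$_0$ set $U$ of $\Gamma$ such that
$$\mu(A\cap T_{g_1}^{-1}A\cap\cdots\cap T_{g_r}^{-1}A)>c(\delta,r)\quad\text{for all}\ g_1,\ldots,g_r\in U.$$}

There is no exceptional set of tuples, so the theorem applies along arbitrarily sparse sequences. This gives the conjecture for affine systems, with a lower bound that does not depend on the polynomials, the group or the system.

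\medskip
\noindent{\bf Theorem B:}
{\it Let $\Gamma$ be a finitely generated virtually nilpotent group and let $g_1,\ldots,g_r:\Z^m\to\Gamma$ be polynomial sequences. If they are jointly intersective, then for every affine action $T$ of $\Gamma$ and every $A$ with $\mu(A)\ge\delta>0$, the set
$$\{n\in\Z^m:\ \mu(A\cap T_{g_1(n)}^{-1}A\cap\cdots\cap T_{g_r(n)}^{-1}A)>c(\delta,r)\}$$
has positive lower Banach density. If they are not jointly intersective, then for some affine action and some $A$ of positive measure all these intersections are empty.}

\medskip
Bergelson and Leibman \cite{BL04} showed that double recurrence fails for solvable groups of exponential growth. We show that it fails already for affine actions, so the assumption on $\Gamma$ is sharp among solvable groups.

\medskip
\noindent{\bf Theorem C:}
{\it Let $\Gamma$ be a finitely generated solvable group which is not virtually nilpotent. Then there are an affine action $T$ of $\Gamma$ on a compact abelian group, $g,h\in\Gamma$ and a non-empty open set $A$ such that $T_g^{-n}A\cap T_h^{-n}A=\emptyset$ for all $n\in\N$.}

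\medskip
Theorem A is proved in three steps. First, the joinings carried by the graphs of affine maps converge to Haar measures on cosets. Second, if the tuples tend to the identity along polynomial Bohr$_0$ sets, then the limit coset contains the diagonal, because suitable factors have a dense set of points which return along these sets. Third, the density Hales--Jewett theorem gives a uniform lower bound for any closed subgroup containing the diagonal. The second step is modelled on the work of Kitchens and Schmidt \cite{KS} on density of periodic points for $\Z^d$-actions by automorphisms. Affine actions may have no periodic points, and the Artin--Rees property supplies a substitute.

\subsection{Organization of the paper}
Section 2 collects definitions and the results that we quote. Theorem A is proved in Section 3. Section 4 contains the proofs of Theorems B and C, a description of the sets of multiple recurrence for affine systems, and some questions.

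\section{Preliminary}
Here we fix the notation and state the tools needed later. Compact groups are assumed to be metrizable. We write $\T=\mathbb{R}/\Z$, and $\|\cdot\|$ is the distance to $0$ in $\T$. The Haar measure of a compact group $H$ is denoted by $m_H$, and $\mu=m_X$.

\subsection{Affine actions}\
Let $\Aff(X)$ be the group of affine maps of $X$. An affine action of $\Gamma$ has the form $T_\gamma x=a_\gamma\varphi_\gamma(x)$. Here $\varphi$ is an action by automorphisms, called the {\em linear part}, and
\begin{equation}\label{affine}
T_\gamma(xy)=T_\gamma(x)\varphi_\gamma(y).
\end{equation}
If $Y$ is a closed normal $\varphi$-invariant subgroup, then $T$ induces an affine action on $X/Y$.

Let $Y$ be any closed subgroup, and suppose that a subgroup $\Gamma'\le\Gamma$ preserves a coset $xY$. By \eqref{affine}, $\Gamma'$ preserves $Y$ under $\varphi$, and $y\mapsto x^{-1}T_\gamma(xy)$ is an affine action of $\Gamma'$ on $Y$ with linear part $\varphi|_Y$. We identify it with the action on $xY$.

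\subsection{Polynomial Bohr sets and rigid points}\label{sub-bohr}\
Let $I(N)$ be the augmentation ideal of the group ring $\Z N$. A map $P:N\to\T$ is a {\em polynomial} if its linear extension to $\Z N$ vanishes on $I(N)^t$ for some $t$. For $N=\Z^k$ these are the real polynomials modulo $1$. If $N$ is finitely generated, then $\Z N/I(N)^t$ is a finitely generated abelian group.

Polynomials restrict to polynomials on subgroups. So the polynomial Bohr$_0$ sets of $\Gamma$ form a filter $\U(\Gamma)$. If $\Gamma'\le\Gamma$ has finite index, then $\U(\Gamma')\subset\U(\Gamma)$.

A point $x$ is called {\em rigid} for an action $T$ if $\{\gamma:T_\gamma x\in O\}\in\U(\Gamma)$ for each neighborhood $O$ of $x$. It is {\em periodic} if its orbit is finite. The following facts are immediate.
\begin{enumerate}
\item[(R1)] Periodic points are rigid. A point which is rigid for a subgroup of finite index is rigid for $\Gamma$.
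\item[(R2)] A pair of rigid points is rigid in the product system. Continuous equivariant maps send rigid points to rigid points.
\item[(R3)] If $x$ is rigid for $T$ and $y$ is rigid for $\varphi$, then $xy$ is rigid for $T$, by \eqref{affine}. So if $T$ has one rigid point and $\varphi$ has a dense set of them, then $T$ has a dense set of them. The same holds for periodic points.
\end{enumerate}

\subsection{Nilpotent groups and their modules}\
The first two parts of the next theorem are due to Hall \cite{H54,H59}, and the third to Mal'cev \cite{Mal}. Part (2) is the residual finiteness of the finitely generated abelian-by-nilpotent group $M\rtimes\Gamma$.

\begin{thm}\label{hall}
Let $\Gamma$ be a finitely generated nilpotent group and $M$ a finitely generated $\Z\Gamma$-module. Then
\begin{enumerate}
\item $M$ is Noetherian;
\item the submodules of finite index in $M$ have trivial intersection;
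\item every subgroup $\Delta\le\Gamma$ is the intersection of the subgroups $N\Delta$, where $N$ runs over the normal subgroups of finite index.
\end{enumerate}
\end{thm}

We also use a case of the Artin--Rees property of $I(\Gamma)$ (see \cite[Chapter 11]{Pas}). The proof is short, so we include it.

\begin{lem}\label{AR}
Let $\Gamma$ be finitely generated and nilpotent, $I=I(\Gamma)$, and $M$ a finitely generated right $\Z\Gamma$-module. If $C\subset M$ is a submodule with $CI=0$, then $MI^t\cap C=0$ for some $t\ge1$.
\end{lem}
\begin{proof}
Dividing by a submodule which is maximal among those meeting $C$ trivially, we may assume that every non-zero submodule meets $C$ non-trivially. We show that then $MI^t=0$ for some $t$. We use induction on the length of a central series of $\Gamma$ with cyclic factors. The case of the trivial group is clear.

Let $z$ generate the last non-trivial term. Then $u=z-1$ acts as a module endomorphism. The kernels $M_j=\ker u^j$ stabilize at some $k\ge1$, and so $Mu^k\cap M_k=0$. As $C\subset M_k$, we get $Mu^k=0$, that is, $M=M_k$. Now $M_1$ is a module over $\Gamma/\langle z\rangle$ containing $C$, so $M_1I^t=0$ for some $t$ by induction. Since $u^j$ embeds $M_{j+1}/M_j$ into $M_1$, it follows that $MI^{tk}=0$.
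\end{proof}

\subsection{Actions of finite type}\
An action $\varphi$ of $\Gamma$ by automorphisms of $X$ is {\em of finite type} if it is isomorphic to the shift on a closed shift-invariant subgroup of $K^\Gamma$, for some compact Lie group $K$ (possibly finite). An affine action is of finite type if its linear part is. For the following theorem see \cite{KS} and \cite[Sections 3 and 4, Theorem 4.2]{Sch}.

\begin{thm}\label{dcc}
Let $\Gamma$ be polycyclic-by-finite. Then $\varphi$ is of finite type if and only if the closed $\varphi$-invariant subgroups of $X$ satisfy the descending chain condition.
\end{thm}

Hence, for finitely generated nilpotent $\Gamma$, finite type passes to closed invariant subgroups, to quotients, and to subgroups of finite index in $\Gamma$. For abelian $X$ it means that $\widehat X$ is a finitely generated $\Z\Gamma$-module.

Every affine action is an inverse limit of actions of finite type. Indeed, by the Peter--Weyl theorem there are closed normal subgroups $Y_k'$ decreasing to $\{1\}$ with $X/Y_k'$ a Lie group. Put
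\begin{equation}\label{Yk}
Y_k=\bigcap_{\gamma\in\Gamma}\varphi_\gamma(Y_k').
\end{equation}
Then $Y_k$ decreases to $\{1\}$, and $X/Y_k$ embeds equivariantly into $(X/Y_k')^\Gamma$.

\subsection{Connected compact groups}\
We recall the structure theorem; see \cite[Chapter 9]{HM}.

\begin{thm}\label{structure}
Let $X$ be a connected compact group with center $Z$. Then $X/Z=\prod_{j\in J}\overline S_j$, where the $\overline S_j$ are compact connected simple Lie groups with trivial center. Let $\widetilde X=\prod_{j\in J}S_j$, where $S_j$ is the universal cover of $\overline S_j$. Then the natural map $\widetilde X\to X/Z$ lifts to a continuous homomorphism $\pi:\widetilde X\to X$, and $X=Z\pi(\widetilde X)$.
\end{thm}

Two such lifts differ by a homomorphism $\widetilde X\to Z$, which must be trivial. So $\pi$ is unique. Consequently, an action by automorphisms of $X$ induces actions on $X/Z$ and $\widetilde X$ for which $\pi$ is equivariant.

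\subsection{The density Hales--Jewett theorem}\
Write $[k]=\{1,\ldots,k\}$. A {\em line} in $[k]^L$ is given by a word $\ell\in([k]\cup\{*\})^L$ containing at least one $*$. Its points $\ell(1),\ldots,\ell(k)$ are obtained by replacing every $*$ by $1,\ldots,k$ respectively.

\begin{thm}\cite{FK}\label{dhj}
For $k\in\N$ and $\delta>0$ there is $L$ such that every subset of $[k]^L$ of density at least $\delta$ contains a line.
\end{thm}

\section{The proof of Theorem A}
We first study limits of graph joinings. Then we produce rigid points for abelian groups, for products of simple groups, and in general. The theorem follows by combining these results.

\subsection{Preparation}
The first lemma adapts the usual way of deducing Szemer\'edi-type theorems from Theorem \ref{dhj} (compare \cite{FK}).

\begin{lem}\label{positive}
For $\delta>0$ and $k\in\N$ there is $c_0(\delta,k)>0$ such that the following holds. If $X$ is a compact group, $H\le X^k$ is a closed subgroup containing the diagonal, and $A\subset X$ is a Borel set with $\mu(A)\ge\delta$, then $m_H(A^k)\ge c_0(\delta,k)$.
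\end{lem}
\begin{proof}
Take $L$ from Theorem \ref{dhj} for $k$ and $\delta/2$. Let $h^{(1)},\ldots,h^{(L)}$ be independent random elements of $H$ with law $m_H$. For $w\in[k]^L$ set
$$\xi(w)=h^{(1)}_{w_1}h^{(2)}_{w_2}\cdots h^{(L)}_{w_L}\in X.$$
Each coordinate projection maps $H$ onto $X$, so $\xi(w)$ has law $\mu$. Thus the set $\{w:\xi(w)\in A\}$ has expected density at least $\delta$. With probability at least $\delta/2$ its density is at least $\delta/2$, and then it contains a line. There are at most $(k+1)^L$ lines. So for some line $\ell$,
$$\mathbb{P}\big((\xi(\ell(1)),\ldots,\xi(\ell(k)))\in A^k\big)\ge c_0:=\frac{\delta}{2(k+1)^L}.$$
This tuple is the product $b^{(1)}\cdots b^{(L)}$ in $X^k$, where $b^{(t)}=h^{(t)}$ if $\ell_t=*$, and $b^{(t)}=(h^{(t)}_{\ell_t},\ldots,h^{(t)}_{\ell_t})$ otherwise. The factors are independent and lie in $H$, and at least one of them has law $m_H$. Hence the product has law $m_H$.
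\end{proof}

Let $T$ be an affine action of $\Gamma$ on $X$. For $g=(g_1,\ldots,g_r)\in\Gamma^r$, let $\lambda_g$ be the image of $\mu$ under $x\mapsto(x,T_{g_1}x,\ldots,T_{g_r}x)$. Then
$$\lambda_g(A^{r+1})=\mu(A\cap T_{g_1}^{-1}A\cap\cdots\cap T_{g_r}^{-1}A).$$

\begin{lem}\label{limit}
Let $\mathfrak p$ be an ultrafilter on $\Gamma^r$, and let $\lambda$ be the weak$^*$ limit of $\lambda_g$ along $\mathfrak p$. Then
\begin{enumerate}
\item $\lambda$ is a left translate of the Haar measure of a closed subgroup of $X^{r+1}$;
\item if $T_{g_i}x\to x$ along $\mathfrak p$ for $1\le i\le r$, then $(x,\ldots,x)\in\supp\lambda$;
\item $\lambda_g(A^{r+1})\to\lambda(A^{r+1})$ along $\mathfrak p$ for every Borel set $A\subset X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\lambda_g=\delta_{b_g}*m_{H_g}$, where
$$b_g=(1,a_{g_1},\ldots,a_{g_r})\quad\text{and}\quad H_g=\{(x,\varphi_{g_1}(x),\ldots,\varphi_{g_r}(x)):x\in X\}.$$
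Let $b$ and $\nu$ be the limits of $b_g$ and $m_{H_g}$ along $\mathfrak p$. Convolution of probability measures on a compact group is jointly continuous. So $\lambda=\delta_b*\nu$ and $\nu*\nu=\nu$. An idempotent probability measure on a compact group is the Haar measure of a closed subgroup \cite{Wen}.

(2) Fix a bi-invariant metric on $X^{r+1}$ and $\ep>0$. Cover $X^{r+1}$ by $q$ open balls of radius $\ep$. For each $g$, one of these balls has $m_{H_g}$-measure at least $1/q$. Translating by an element of $H_g$, we get $m_{H_g}(B(1,2\ep))\ge1/q$. Hence $\lambda_g(B(z,2\ep))\ge1/q$ for every $z\in b_gH_g$. We apply this to $z=(x,T_{g_1}x,\ldots,T_{g_r}x)$, which tends to $(x,\ldots,x)$. It follows that the closed ball of radius $3\ep$ about $(x,\ldots,x)$ has $\lambda$-measure at least $1/q$.

(3) All marginals of $\lambda_g$ and $\lambda$ equal $\mu$. So replacing $1_A$ in each coordinate by a continuous $f:X\to[0,1]$ changes both sides by at most $(r+1)\|1_A-f\|_{L^1(\mu)}$, which can be made arbitrarily small.
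\end{proof}

In the next three subsections, $\Gamma$ is a finitely generated nilpotent group.

\subsection{The abelian case}

\begin{lem}\label{abelian}
An affine action of finite type of $\Gamma$ on a compact abelian group $X$ has a dense set of rigid points. If $X$ has finite exponent, then it has a dense set of periodic points.
\end{lem}
\begin{proof}
We write $X$ additively, and characters take values in $\T$.

Let $\chi\in\widehat X$ be non-zero. By Theorem \ref{hall}(2), some submodule of finite index in $\widehat X$ does not contain $\chi$. Its annihilator is a finite $\varphi$-invariant subgroup on which $\chi$ is non-trivial. Thus no non-zero character vanishes on the group of $\varphi$-periodic points, and this group is dense. By (R3) it remains to find one rigid point of $T$, which should be periodic in the case of finite exponent.

The functions $\chi+c$, with $\chi\in\widehat X$ and $c\in\T$, form a right $\Z\Gamma$-module under $f\gamma=f\circ T_\gamma$. Let $M$ be the submodule generated by a finite set of module generators of $\widehat X$. Then $f\mapsto f-f(0)$ maps $M$ onto $\widehat X$. Its kernel $C$ consists of the constant functions in $M$, so $CI=0$ for $I=I(\Gamma)$. By Lemma \ref{AR}, $MI^t\cap C=0$ for some $t$.

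As $\T$ is divisible, the inclusion $C\to\T$ extends to a homomorphism $\xi:M\to\T$ which vanishes on $MI^t$. The homomorphism $f\mapsto\xi(f)-f(0)$ vanishes on $C$, so it is a character of $\widehat X$. By duality there is $x\in X$ such that
$$f(x)=\xi(f)\quad\text{for all}\ f\in M.$$
For $f\in M$, the map
$$\gamma\mapsto f(T_\gamma x)-f(x)=\xi(f\gamma)-\xi(f)$$
vanishes at the identity, and its linear extension vanishes on $I^t$. So it is a polynomial. Since the functions in $M$ generate the topology of $X$, the point $x$ is rigid.

If $X$ has finite exponent, then so does $M$. The finitely generated abelian group $M/MI^t$ is then finite. A subgroup of finite index in $\Gamma$ acts trivially on it, and therefore fixes $x$.
\end{proof}

\subsection{Products of simple groups}\label{sub-product}
Let $X=\prod_{j\in J}S_j$. We assume that the $S_j$ are all finite non-abelian simple groups, or all compact connected simple Lie groups. Automorphisms of $X$ permute the factors. So an affine action $T$ gives an action of $\Gamma$ on $J$ and affine isomorphisms $\sigma(\gamma,j):S_j\to S_{\gamma j}$ with
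$$(T_\gamma x)_{\gamma j}=\sigma(\gamma,j)x_j,\qquad \sigma(\gamma\gamma',j)=\sigma(\gamma,\gamma'j)\sigma(\gamma',j).$$
We assume that $\Gamma$ has finitely many orbits in $J$, and describe a way of producing invariant sets.

The stabilizer $\Gamma_j$ of $j$ maps to the compact Lie group $\Aff(S_j)$ by $\gamma\mapsto\sigma(\gamma,j)$. The closure of the image is nilpotent, so its identity component $D_j$ is a torus. This torus is trivial if $S_j$ is finite. The preimage $\Delta_j$ of $D_j$ has finite index in $\Gamma_j$, and $\Delta_{\gamma j}=\gamma\Delta_j\gamma^{-1}$.

Let $J_0\subset J$ be finite. By Theorem \ref{hall}(3), there is a normal subgroup $N\le\Gamma$ of finite index such that
\begin{enumerate}
\item[(a)] $N\cap\Gamma_j\subset\Delta_j$ for all $j\in J$;
\item[(b)] distinct elements of $J_0$ lie in distinct $N$-orbits.
\end{enumerate}
Indeed, it suffices to arrange (a) for one $j$ in each $\Gamma$-orbit. For this we need $N\Delta_j$ to miss the finitely many representatives of the non-trivial cosets of $\Delta_j$ in $\Gamma_j$. For (b), whenever $j\ne j'$ in $J_0$ lie in one $\Gamma$-orbit, we fix $\gamma$ with $\gamma j=j'$ and require $\gamma\notin N\Gamma_j$.

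Let $J_1\supset J_0$ be a set of representatives of the $N$-orbits in $J$. It is finite. Suppose that a non-empty closed $D_j$-invariant set $O_j\subset S_j$ is given for each $j\in J_1$. By (a), the sets $O_{\gamma j}=\sigma(\gamma,j)O_j$, for $\gamma\in N$ and $j\in J_1$, are well defined. Moreover,
\begin{equation}\label{invariant}
O=\prod_{j\in J}O_j\quad\text{is invariant under}\ T_\gamma\ \text{for all}\ \gamma\in N.
\end{equation}

\begin{lem}\label{product}
Under the assumptions of this subsection, rigid points are dense in $X$. If the $S_j$ are finite, then periodic points are dense.
\end{lem}
\begin{proof}
Let $y\in X$ and let $J_0\subset J$ be finite. Apply \eqref{invariant} with $O_j=D_jy_j$ for $j\in J_1$. Then $O$ contains a point which agrees with $y$ on $J_0$. If the $S_j$ are finite, then $O$ is a single point fixed by $N$, and we are done.

In the Lie case, identify $O_j$, for $j\in J_1$, with the quotient $E_j$ of the torus $D_j$ by the stabilizer of $y_j$. For each $i\in Nj$ choose $\gamma_i\in N$ with $\gamma_ij=i$, and identify $O_i$ with $E_j$ through $\sigma(\gamma_i,j)$. For $\gamma\in N$, the map $\sigma(\gamma,i)$ then becomes $\sigma(\gamma_{\gamma i}^{-1}\gamma\gamma_i,j)$. By (a) this is a translation of $E_j$.

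Hence $O$ is identified with the compact abelian group $\prod_{j\in J_1}E_j^{Nj}$, on which $N$ acts by permutations of coordinates followed by translations. The dual group is a finitely generated $\Z N$-module. By Lemma \ref{abelian} and (R1), rigid points are dense in $O$. As $y$ and $J_0$ are arbitrary, they are dense in $X$.
\end{proof}

\subsection{The general case}
We deal separately with totally disconnected groups and connected groups.

\begin{lem}\label{profinite}
Let $F$ be a finite group, $X\le F^\Gamma$ a closed shift-invariant subgroup, and $\Gamma'\le\Gamma$ a subgroup of finite index. Then every affine action of $\Gamma'$ on $X$ whose linear part is the shift has a dense set of periodic points.
\end{lem}
\begin{proof}
We use induction on $|F|$, the case $|F|=1$ being trivial. All coordinate projections of $X$ have the same image, and we may assume that it is $F$.

Suppose that $F$ has a proper non-trivial normal subgroup $F_1$. Put $Y=X\cap F_1^\Gamma$, so that $X/Y\le(F/F_1)^\Gamma$. Let $V\subset X$ be non-empty and open. By induction, the image of $V$ in $X/Y$ contains a periodic point $xY$. The stabilizer of this coset has finite index in $\Gamma$, and acts affinely on $Y\le F_1^\Gamma$ with the shift as linear part. By induction again, the non-empty relatively open set $V\cap xY$ contains a periodic point.

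Now let $F$ be simple. If $F$ is abelian, apply Lemma \ref{abelian} to $\Gamma'$. Otherwise, let $J$ be the set of kernels of the coordinate projections $X\to F$, and keep one coordinate for each kernel. This embeds $X$ into $F^J$. Finitely many homomorphisms onto a non-abelian simple group with distinct kernels are jointly surjective. So the image is dense, and $X\cong F^J$. As $\Gamma$ is transitive on $J$, the group $\Gamma'$ has finitely many orbits, and Lemma \ref{product} applies.
\end{proof}

\begin{lem}\label{connected}
An affine action of finite type of $\Gamma$ on a connected compact group $X$ has a dense set of rigid points.
\end{lem}
\begin{proof}
We use the notation of Theorem \ref{structure}. The action on $X/Z$ satisfies the descending chain condition, so $\Gamma$ has finitely many orbits in $J$.

Consider first the linear part. Its rigid points are dense in $Z$ by Lemma \ref{abelian}, and dense in $\widetilde X$ by Lemma \ref{product}. The map $Z\times\widetilde X\to X$, $(z,s)\mapsto z\pi(s)$, is continuous, equivariant and onto. By (R2), the rigid points of $\varphi$ are dense in $X$. By (R3), it remains to find one rigid point of $T$.

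Apply the construction of Subsection \ref{sub-product} to the affine action on $X/Z=\prod_j\overline S_j$, with $J_0=\emptyset$. The identity component of $\Aff(\overline S_j)$ is $\overline S_j\times\overline S_j$, acting by $y\mapsto ayb^{-1}$. So $D_j\subset B_j\times B_j'$ for some maximal tori $B_j,B_j'$ of $\overline S_j$. Since maximal tori are conjugate, there is $y_j$ with $B_jy_j=y_jB_j'$. The coset $O_j=y_jB'_j$ is then $D_j$-invariant.

Affine isomorphisms send left cosets of maximal tori to left cosets of maximal tori. So the $N$-invariant set $O$ in \eqref{invariant} is a left coset of a product $\overline B$ of maximal tori. The preimage of $\overline B$ in $\widetilde X$ is a product $\widetilde B$ of maximal tori. Hence the preimage of $\overline B$ in $X$ is $B=Z\pi(\widetilde B)$, which is a closed abelian subgroup.

Thus $N$ preserves a coset $xB$. It acts there by an affine action on $B$, which is of finite type by Theorem \ref{dcc}. By Lemma \ref{abelian} and (R1), $xB$ contains a rigid point.
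\end{proof}

\begin{prop}\label{dense}
Every affine action of finite type of a finitely generated nilpotent group on a compact group has a dense set of rigid points.
\end{prop}
\begin{proof}
Let $X^0$ be the identity component of $X$, and let $V\subset X$ be non-empty and open. The action on $X/X^0$ is of finite type. A Lie quotient of a totally disconnected compact group is finite, so $X/X^0$ embeds equivariantly into $F^\Gamma$ for a finite group $F$. By Lemma \ref{profinite}, the image of $V$ contains a periodic point $xX^0$. Its stabilizer has finite index, and acts on $xX^0$ by an affine action of finite type on $X^0$. By Lemma \ref{connected} and (R1), $V\cap xX^0$ contains a rigid point.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Put $c(\delta,r)=c_0(\delta,r+1)/2$. Passing to a subgroup of finite index, we may assume that $\Gamma$ is nilpotent. We may also assume that $A$ is Borel. Let
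$$\mathcal B=\{g\in\Gamma^r:\ \lambda_g(A^{r+1})\le c(\delta,r)\},$$
and suppose that $\mathcal B\cap U^r\ne\emptyset$ for every $U\in\U(\Gamma)$. These sets form a filter base, so some ultrafilter $\mathfrak p$ on $\Gamma^r$ contains all of them. Let $\lambda$ be the limit of $\lambda_g$ along $\mathfrak p$. By Lemma \ref{limit}(3),
\begin{equation}\label{small}
\lambda(A^{r+1})\le c(\delta,r).
\end{equation}

Let $Y_k$ be as in \eqref{Yk}. The image $\lambda^{(k)}$ of $\lambda$ in $(X/Y_k)^{r+1}$ is the limit of the graph joinings of the action on $X/Y_k$. If $x\in X/Y_k$ is rigid, then $T_{g_i}x\to x$ along $\mathfrak p$ for each $i$. So $(x,\ldots,x)\in\supp\lambda^{(k)}$ by Lemma \ref{limit}(2). By Proposition \ref{dense}, $\supp\lambda^{(k)}$ contains the whole diagonal.

Now $\supp\lambda^{(k)}$ is the image of the compact set $\supp\lambda$. Hence the diagonal of $X^{r+1}$ lies in $(\supp\lambda)Y_k^{r+1}$ for every $k$. Since $Y_k$ decreases to $\{1\}$, the diagonal lies in $\supp\lambda$.

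By Lemma \ref{limit}(1), $\supp\lambda$ is a coset of a closed subgroup $H$. It contains the identity, so it equals $H$, and $\lambda=m_H$. Lemma \ref{positive} now gives $\lambda(A^{r+1})\ge2c(\delta,r)$. This contradicts \eqref{small}.
\end{proof}

\section{Applications}
We now deduce Theorem B, describe the sets of multiple recurrence for affine systems, and prove Theorem C.

\subsection{Jointly intersective polynomials}
We need to know that a jointly intersective family visits every polynomial Bohr$_0$ set. For $\Gamma=\Z^k$ this is contained in \cite{BLL}. We reduce the general case to Weyl's theorem, and use the positivity argument of Kamae and Mend\`es France \cite{KM}.

\begin{lem}\label{visit}
Let $\Gamma$ be a finitely generated group, let $g_1,\ldots,g_r:\Z^m\to\Gamma$ be jointly intersective polynomial sequences, and let $U\in\U(\Gamma)$. Then $\{n:g_1(n),\ldots,g_r(n)\in U\}$ has positive lower Banach density.
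\end{lem}
\begin{proof}
For a normal subgroup $N'$ of finite index, the set $\{n:g_i(n)\in N'\ \text{for all}\ i\}$ is non-empty and periodic. By compactness there is a point $\theta$ in the profinite completion of $\Z^m$ with the following property. Write $\mathcal C_W=\{n\in\Z^m:n\equiv\theta\bmod W\}$. Then for every such $N'$, and all sufficiently divisible $W$, we have $g_i(n)\in N'$ for all $n\in\mathcal C_W$ and all $i$.

We may assume that $U$ is the set \eqref{bohr}, with $N$ normal, $\ep<1/2$, and each $P_j$ vanishing on $I(N)^t$. Consider the ring
$$\Lambda=\Z\Gamma/I(N)^t\Z\Gamma.$$
As a group it is a direct sum of $L=[\Gamma:N]$ copies of $\Z N/I(N)^t$, so it is finitely generated. Each $P_j$ extends to a homomorphism $\Lambda\to\T$, and $P_j(\gamma)=P_j(\gamma-1)$ for $\gamma\in N$. Put
$$F(n)=(g_1(n)-1,\ldots,g_r(n)-1)\in\Lambda^r.$$

Choose $W_0$ so that on $\mathcal C_{W_0}$ all $g_i(n)$ lie in $N$, and all exponents occurring in the $g_i$ are constant modulo $L$. If $a\in\Gamma$ and $p(n)\equiv e\bmod L$, then in $\Lambda$,
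$$a^{p(n)}=a^e\sum_{k<t}\binom{(p(n)-e)/L}{k}(a^L-1)^k.$$
So on $\mathcal C_{W_0}$ the map $F$ is a finite sum of elements of $\Lambda^r$ multiplied by integer-valued polynomials.

For each $k\in\N$ the ring $\Lambda/k\Lambda$ is finite. Applying the property of $\theta$ to the kernel of $\Gamma\to(\Lambda/k\Lambda)^\times$, we obtain
\begin{equation}\label{divisible}
F(\mathcal C_W)\subset k\Lambda^r\quad\text{for all sufficiently divisible}\ W.
\end{equation}
Let $E\le\Lambda^r$ be generated by the differences $F(n)-F(n')$, where $n,n'\in\mathcal C_{W_0}$. By \eqref{divisible}, $F(\mathcal C_{W_0})\subset E+k\Lambda^r$ for every $k$. Since $\Lambda^r/E$ is finitely generated, it follows that $F(\mathcal C_{W_0})\subset E$.

\medskip
\noindent{\bf Claim}: Let $\psi:\Lambda^r\to\T$ be a homomorphism. For all sufficiently divisible $W$, the uniform mean of $e^{2\pi i\psi(F(n))}$ over $\mathcal C_W$ exists and is $0$ or $1$.

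\medskip
If $\psi(E)$ is infinite, then it is not a torsion group, since $E$ is finitely generated. So $\psi\circ F$ is given modulo $1$ by a real polynomial with an irrational non-constant coefficient. By Weyl's theorem, its mean over any residue class contained in $\mathcal C_{W_0}$ is $0$. If $\psi(E)$ is finite, then $E\cap\ker\psi$ has finite index in $E$, so it contains $E\cap k\Lambda^r$ for some $k$. By \eqref{divisible}, $\psi\circ F=0$ on $\mathcal C_W$ for sufficiently divisible $W$. This proves the claim.

\medskip
Put $d=rs$ and $v(n)=\big(P_j(g_i(n)-1)\big)_{i,j}\in\T^d$. Consider the trigonometric polynomial
$$K(v)=\prod_{l=1}^d\cos^{2M}(\pi v_l)-\cos^{2M}(\pi\ep).$$
Its constant term is at least $(2M+1)^{-d}-\cos^{2M}(\pi\ep)$, which is positive for large $M$. Its other Fourier coefficients are non-negative. Also $K\le1$, and $K(v)\le0$ unless $\|v_l\|<\ep$ for all $l$.

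Apply the claim to the finitely many frequencies of $K$. For a suitable multiple $W$ of $W_0$, the function $K(v(n))$ has positive uniform mean over $\mathcal C_W$. If $n\in\mathcal C_W$ and $K(v(n))>0$, then all $g_i(n)$ lie in $U$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows by applying Lemma \ref{visit} to the set $U$ given by Theorem A.

If the family is not jointly intersective, then there is a normal subgroup $N$ of finite index such that for each $n$, some $g_i(n)$ lies outside $N$. Let $\Gamma$ act on the finite group $\Gamma/N$ by left translations, and let $A$ consist of the identity. Then all the intersections are empty.
\end{proof}

\subsection{Sets of multiple recurrence}
Theorem A also determines which sets of integers are good for multiple recurrence in affine systems. The last implication below uses the well-known obstruction from Weyl systems; see \cite{FLW}.

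\begin{cor}
For $R\subset\Z$ the following are equivalent.
\begin{enumerate}
\item $R$ meets every polynomial Bohr$_0$ set of $\Z$.
\item If $T_1,\ldots,T_r\in\Aff(X)$ generate a virtually nilpotent group and $\mu(A)\ge\delta>0$, then
$\mu(A\cap T_1^{-n}A\cap\cdots\cap T_r^{-n}A)>c(\delta,r)$ for some $n\in R$.
\item If $T$ is an affine map of a compact abelian Lie group, $A$ is non-empty and open, and $r\in\N$, then $A\cap T^{-n}A\cap\cdots\cap T^{-rn}A\ne\emptyset$ for some $n\in R$.
\end{enumerate}
\end{cor}
\begin{proof}
The preimage of a polynomial Bohr$_0$ set under the homomorphism $n\mapsto T_i^n$ is a polynomial Bohr$_0$ set of $\Z$. So Theorem A shows that (1) implies (2). Clearly (2) implies (3).

Assume (3). Each polynomial Bohr$_0$ set of $\Z$ contains a set of the form
$$\{n\in L\Z:\ \|\beta_ln^{k_l}\|<\ep,\ 1\le l\le s\},\qquad \beta_l\in\mathbb{R},\ k_l\ge1.$$
For $\beta\in\mathbb{R}$ and $k\ge1$, consider the map
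$$S(x_1,\ldots,x_k)=(x_1+\beta,x_2+x_1,\ldots,x_k+x_{k-1})$$
of $\T^k$. The last coordinate of $\sum_{j=0}^k(-1)^{k-j}\binom kjS^{jn}x$ equals $\beta n^k$. So if $x,S^nx,\ldots,S^{kn}x$ all lie in $\{y:\|y_k\|<2^{-k}\ep\}$, then $\|\beta n^k\|<\ep$. To get (1), apply (3) to the product of these systems for $(\beta_l,k_l)$, $1\le l\le s$, and the rotation by $1$ on $\Z/L\Z$. Here $A$ is the product of the above open sets and $\{0\}$, and $r=\max_lk_l$.
\end{proof}

\subsection{Solvable groups}
We quote two results. The first, from \cite{Bre}, says that a finitely generated solvable group which is not virtually nilpotent has a subgroup $\Gamma_0$ of finite index, and a homomorphism from $\Gamma_0$ to the group of maps $y\mapsto uy+b$ of some field $k$, whose image is not virtually nilpotent. The second, from \cite[Lemma 4.1]{Tits}, says that if $k$ is a finitely generated field and $u\in k^\times$ has infinite order, then $k$ embeds into a local field in which $|u|\ne1$.

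\begin{proof}[Proof of Theorem C]
Let $\Gamma_0$ and $k$ be as above. As $\Gamma_0$ is finitely generated, we may assume that $k$ is finitely generated. The image of $\Gamma_0$ is not virtually abelian. So it contains a non-trivial translation, and a map whose multiplier has infinite order. After an affine change of coordinates, it contains $y\mapsto y+1$ and $y\mapsto uy$ with $u$ of infinite order.

Embed $k$ into a local field $k'$ with $|u|\ne1$. Fix a continuous character $\psi:k'\to\T$ and $w\in k'$ with $\psi(w)\ne0$, and put $\eta=\|\psi(w)\|/4$. For each $z$, one of $\|\psi(z)\|$ and $\|\psi(z+w)\|$ is at least $2\eta$. So there is $\rho>1$ such that every closed ball of radius $\rho$ contains a closed ball of radius $1/\rho$ on which $\|\psi\|\ge\eta$.

Replacing $u$ by a positive or negative power, we may assume that the elements $s_n=1-u^n$ satisfy $|s_{n+1}|\ge\rho^2|s_n|>0$ for all $n\in\N$. We can then choose nested closed balls $B_n\subset k'$ of radius $1/(\rho|s_n|)$ with $\|\psi(s_nz)\|\ge\eta$ for $z\in B_n$. Take $z\in\bigcap_nB_n$, and define a character of $k$ by $\xi_0(y)=\psi(zy)$. Then
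\begin{equation}\label{far}
\|\xi_0(1-u^n)\|\ge\eta\quad\text{for all}\ n\in\N.
\end{equation}

Let $X_0$ be the compact dual of the countable discrete group $(k,+)$. It is a vector space over $k$, with $(a\xi)(y)=\xi(ay)$. Let the map $y\mapsto ay+b$ act on $X_0$ by $\xi\mapsto a\xi+b\xi_0$. This defines an affine action $T$ of $\Gamma_0$.

Choose $g,h\in\Gamma_0$ mapping to $y\mapsto uy$ and to its conjugate $y\mapsto uy+1-u$ respectively. Then
$$T_h^n\xi-T_g^n\xi=(1-u^n)\xi_0.$$
By \eqref{far}, the open set $A_0=\{\xi:\|\xi(1)\|<\eta/2\}$ satisfies $T_g^{-n}A_0\cap T_h^{-n}A_0=\emptyset$ for all $n\in\N$.

Finally, let
$$X=\{f:\Gamma\to X_0\ :\ f(\gamma_0\gamma)=T_{\gamma_0}f(\gamma)\ \text{for all}\ \gamma_0\in\Gamma_0,\ \gamma\in\Gamma\},$$
and let $\Gamma$ act by $(T_\gamma f)(\gamma')=f(\gamma'\gamma)$. Evaluation at a set of coset representatives containing $1$ identifies $X$ with $X_0^{[\Gamma:\Gamma_0]}$, and makes this action affine. The map $f\mapsto f(1)$ is $\Gamma_0$-equivariant and onto. So $A=\{f:f(1)\in A_0\}$ has the required property.
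\end{proof}

\subsection{Questions}
Two problems are left open by our method.

The main one is whether Theorem B holds for all measure-preserving actions of finitely generated nilpotent groups, with a positive lower bound that may depend on the system and the polynomials. Our proof uses the group structure of $X$ twice: to see that limit joinings are homogeneous, and to find rigid points. Neither is available in a general system.

\medskip
The other is whether Theorem A has an analogue for affine actions on homogeneous spaces $G/\Lambda$ of finite volume, where $G$ is a connected Lie group. In that case one should replace polynomial Bohr$_0$ sets by the return times of points in nilsystems.

\end{document}
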